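\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bk}{\mathbf k}
\newcommand{\rH}{\mathrm H}
\newcommand{\Kt}{K^{\mathrm t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Additive polynomials and Kato cohomology]{Optimal approximation by additive polynomials and Kato cohomology}
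\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a henselian valued field of characteristic $p>0$, of arbitrary rank, with $[K:K^p]=p^r$ finite. The optimal approximation axiom, which comes from Kuhlmann's proposed axiomatization of $\F_q((t))$, asks that the image of every additive polynomial contain a best approximation to every element of $K$. We determine the fields which satisfy it: they are those for which $K/K^p$ has no defect and Kato's group $\rH^{r+1}_p$ of the maximal tame extension vanishes. We prove that they are also exactly the fields over which the Ax--Kochen--Ershov principle holds for systems of additive equations and inequalities.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{setting}
Let $K$ be a field of characteristic $p>0$ with $[K:K^p]=p^r<\infty$, and let $v$ be a non-trivial henselian valuation of $K$, with value group $\Gamma$, valuation ring $\cO$ and residue field $k$. An \emph{additive polynomial} is a polynomial of the form $P=\sum c_{ij}X_i^{p^j}$. We say that $K$ satisfies the \emph{optimal approximation axiom} if
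\begin{itemize}
\item[(OA)] for every additive polynomial $P\in K[X_1,\dots,X_n]$ and every $a\in K$, the set $\{v(a-P(x));\ x\in K^n\}$ has a largest element in $\Gamma\cup\{\infty\}$.
\end{itemize}

This condition arose from the problem of axiomatizing $\F_q((t))$. In 2001, Kuhlmann \cite{Ku1} constructed a henselian defectless field $L$, with residue field $\F_p$ and value group a $\Z$-group, in which the equality
\begin{equation}\label{kuhlmann}
L=\{x^p-x;\ x\in L\}+tL^p+\dots+t^{p-1}L^p+\cO_L
\end{equation}
fails, although it holds in $\F_p((t))$. He proposed to add an approximation axiom for images of additive polynomials. Van den Dries and Kuhlmann \cite{DK} then proved (OA) for $\F_q((t))$, using local compactness. These papers leave open the problem of finding which valued fields satisfy (OA); see also \cite{Ku2}. Perfect fields were studied by Durhan \cite{Du} and by Anscombe and Kuhlmann \cite{AK}, and the latter authors proved (OA) for extremal fields with $r<\infty$. To our knowledge, no criterion was known for imperfect fields. We give one for all $K$ as above.

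\subsection{}
For a field $E$ with $[E:E^p]=p^r$, Kato's cohomology group \cite{Ka} in top degree can be written
\[
\rH^{r+1}_p(E)=\Coker\bigl(1-C\colon\Omega^r_E\to\Omega^r_E\bigr),
\]
where $C$ is the Cartier operator. It is $\rH^1(E,\Z/p\Z)$ if $r=0$, and $\Br(E)[p]$ if $r=1$. Let $\Kt$ be the maximal tame extension of $K$. We say that $K$ is \emph{inseparably defectless} if $[K:K^p]=(\Gamma:p\Gamma)\,[k:k^p]$.

\begin{thm}\label{main1}
The field $K$ satisfies \emph{(OA)} if and only if it is inseparably defectless and $\rH^{r+1}_p(\Kt)=0$.
\end{thm}

\subsection{}
For $r=0$, the condition says that $\Kt$ is algebraically closed, that is, $K$ is a tame field. Tame fields satisfy the Ax--Kochen--Ershov principle \cite{Ku4}. Our second theorem extends the additive part of this principle to all $r$. By an \emph{additive system} over $K$ we mean a finite set of conditions
\begin{equation}\label{system}
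v\bigl(P_l(x_1,\dots,x_n)-a_l\bigr)\geq\gamma_l\qquad(1\leq l\leq m),
\end{equation}
where the $P_l$ are additive polynomials over $K$, $a_l\in K$ and $\gamma_l\in\Gamma\cup\{\infty\}$. Equations are allowed, by taking $\gamma_l=\infty$.

\begin{thm}\label{main2}
The following conditions are equivalent.

\emph{(i)} $K$ satisfies \emph{(OA)}.

\emph{(ii)} Let $K'$ be any valued extension of $K$, with value group $\Gamma'$ and residue field $k'$, such that $\Gamma'/\Gamma$ is torsion free and $k$ is existentially closed in $k'$. Then every additive system over $K$ which has a solution in $K'$ has a solution in $K$.
\end{thm}

Thus (OA) removes every obstruction of the type \eqref{kuhlmann}, in any number of variables and equations. The criterion of Theorem \ref{main1} is easy to verify for maximal fields (Lemma \ref{maximal}), and it behaves well under field extensions.

\begin{cor}\label{cor-ext}
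Assume that $K$ satisfies \emph{(OA)}.

\emph{(i)} Every finite extension of $K$ satisfies \emph{(OA)} and is defectless.

\emph{(ii)} Let $F$ be a finitely generated valued extension of $K$, with value group $\Gamma_F$ and residue field $k_F$. The henselization of $F$ satisfies \emph{(OA)} if and only if
\[
\trdeg(F/K)=\dim_\Q\bigl((\Gamma_F/\Gamma)\otimes\Q\bigr)+\trdeg(k_F/k).
\]
\end{cor}

Statement (ii) is the analogue for (OA) of the generalized stability theorem \cite{Ku3}. For fields which resemble $\F_q((t))$, the axiom turns out to be a statement of local class field theory.

\begin{cor}\label{cor-local}
\emph{(i)} Assume that $r=1$, that $k$ is finite and that $\Gamma$ is a $\Z$-group. Then $K$ satisfies \emph{(OA)} if and only if $\Br(L)[p]$ has order $p$ for every finite extension $L/K$.

\emph{(ii)} Let $T_q$ be the theory of the fields in \emph{(i)} which satisfy \emph{(OA)} and have residue field $\F_q$, in the language of valued fields with a constant $t$ of least positive value. The solvability of an additive system of given size and degree, as a property of its coefficients, is equivalent modulo $T_q$ to a universal formula.
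\end{cor}

Model completeness of $\F_q((t))$ as a module over a ring of additive polynomials was studied by Rohwer \cite{Roh}; in (ii) the coefficients are variables. We do not decide whether $T_q$ is complete. No form of resolution of singularities is used in this paper.

\subsection{}
The main step is the construction of a canonical smooth model for an additive system. We write the system as $\varphi(z)=Bz$, with $\varphi$ Frobenius-linear and $B$ linear and surjective. This defines a contraction of the space of norms of Goldman and Iwahori \cite{GI}. Approximate fixed points converge over a maximal immediate extension of $K$, and the difficulty is to find an orthogonal basis of the limit which is defined over $K$. We show that the obstruction is a finite family of pseudo-limits satisfying a linear Cartier equation, and that it vanishes when $\rH^{r+1}_p(\Kt)=0$. The special place of the kernel of $1-C$ among unipotent groups also appears in the work of Rosengarten \cite{Ro}, whose results we do not need.

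\subsection{}
Section 2 collects some facts on Cartier operators and proves that the condition of Theorem \ref{main1} is necessary. In section 3 we study limits of norms, and in section 4 we construct the canonical norm. Section 5 contains elementary reductions for additive systems. We finish the proof of Theorem \ref{main1} in section 6. Theorem \ref{main2} and the corollaries are proved in section 7.

\subsection{Notation}
The field $K$ is always as in \ref{setting}. Valuations and norms are written additively, and $\Gamma_\Q=\Gamma\otimes\Q$. The value of a tuple is the minimum of the values of its coordinates. A family $(b_i)$ is \emph{orthogonal} over a subfield if $v(\sum x_ib_i)=\min v(x_ib_i)$ for all $x_i$ in that subfield. We use the standard facts of valuation theory \cite{EP}. Recall that a valued field is \emph{maximal} if it has no proper immediate extension. Equivalently, it is linearly compact as a module over its valuation ring: every chain of cosets of submodules has a non-empty intersection \cite{FS}. Finite extensions of a maximal field are maximal.

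\section{Cartier operators}

\subsection{}\label{cartier}
Let $E$ be a field with a finite $p$-basis $t_1,\dots,t_r$. For $x\in E$ we write
\[
x=\sum_J t^J\lam_J(x)^p,\qquad J\in\{0,\dots,p-1\}^r,
\]
and we put $C=\lam_0$. Then $\lam_J(x)=C(t^{-J}x)$. In the basis $d\log t_1\wedge\dots\wedge d\log t_r$ of $\Omega^r_E$, the map $C$ is the Cartier operator, so
\[
\rH^{r+1}_p(E)=E/(1-C)E.
\]
Note that $x^p-x=(1-C)(x^p)$. The $t_i$ remain a $p$-basis in every separable algebraic extension of $E$, and $C$ extends accordingly.

An additive endomorphism $\kappa$ of an $E$-vector space is \emph{$p^{-1}$-linear} if $\kappa(a^px)=a\kappa(x)$. On $E^n$ these are the maps $x\mapsto C(Ax)$ with $A\in M_n(E)$, where $C$ acts on each coordinate. We say that $E$ has \emph{property} (S) if $1-\kappa$ is surjective for every $p^{-1}$-linear endomorphism $\kappa$ of a finite dimensional $E$-vector space.

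\begin{lemma}\label{prop-S}
If the absolute Galois group of $E$ is a pro-$p$ group and $\rH^{r+1}_p(E)=0$, then $E$ has property \emph{(S)}.
\end{lemma}

\begin{proof}
Let $\kappa(x)=C(Ax)$ on $E^n$, with $n\geq1$. Consider the Frobenius-linear map $f(\ell)=\ell^{(p)}A$ on row vectors, so that $\ell\,\kappa(x)=C(f(\ell)x)$. The equation $f(\ell)=\ell$ is \'etale. If $f$ is not nilpotent, its solutions over a separable closure form a non-zero finite $\F_p$-vector space, in which the Galois group fixes a non-zero vector. Hence in all cases there is a row vector $\ell\neq0$ over $E$ with $f(\ell)=0$ or $f(\ell)=\ell$. Its kernel is stable under $\kappa$, and $\kappa$ induces $0$ or $C$ on the quotient $E$. We conclude by induction on $n$.
\end{proof}

The next lemma is a form of the dimension inequality of Kato and Kuzumaki \cite{KK}. Its proof uses the fact that Cartier operators contract degrees, as in \cite{An}.

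\begin{lemma}\label{permanence}
Property \emph{(S)} passes to finitely generated extensions and to separable algebraic extensions.
\end{lemma}

\begin{proof}
For a finite extension, restrict the scalars. For a separable algebraic extension, an equation $x-C(Ax)=a$ is defined over a finite subextension. It remains to treat $E(y)$, with $p$-basis $t_1,\dots,t_r,y$. Let $h\in E[y]$ be a common denominator of $A$ and $a$. For $f\in E[y]^n$ we have $C(Af/h)=C(h^{p-1}Af)/h$, and the numerator is a polynomial vector of degree at most $(\deg f+c)/p$, where $c$ is independent of $f$. So for large $N$, the finite dimensional $E$-vector space $\{f/h;\ \deg f\leq N\}$ contains $a$ and is stable under $x\mapsto C(Ax)$. We apply (S) to this space.
\end{proof}

\subsection{}\label{adapted}
Choose elements of $K$ whose values form a basis of $\Gamma/p\Gamma$, and units whose residues form a $p$-basis of $k$. The monomials $t^J$ in these elements, with exponents less than $p$, are orthogonal over $K^p$. The field $K$ is inseparably defectless if and only if they span $K$, or again if and only if $K$ has some orthogonal basis over $K^p$. In this case we call $t_1,\dots,t_r$ an \emph{adapted $p$-basis}, and we have
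\begin{equation}\label{orth}
v(x)=\min_J\bigl(v(t^J)+p\,v(\lam_Jx)\bigr),\qquad v(Cx)\geq v(x)/p.
\end{equation}
An adapted $p$-basis remains one in every tame extension.

If $M$ is a maximal immediate extension of $K$, the span of the $t^J$ over $M^p$ is a maximal field of which $M$ is an immediate extension. So it equals $M$. Thus the chosen elements form an adapted $p$-basis of $M$, whether or not $K$ is inseparably defectless.

Finally, Hensel's lemma shows that every integral element of $\Kt$ has the form $x^p-x$. Hence
\begin{equation}\label{integral}
\cO_{\Kt}\subset(1-C)\Kt.
\end{equation}

\begin{prop}\label{necessary}
If $K$ satisfies \emph{(OA)}, then it is inseparably defectless and $\rH^{r+1}_p(\Kt)=0$.
\end{prop}

\begin{proof}
Every $K^p$-subspace $U$ of $K$ is the image of an additive polynomial. If $a\notin U$, an element of $a+U$ of largest value is orthogonal to $U$. By induction, $K$ has an orthogonal basis over $K^p$. We fix an adapted $p$-basis, and write $x\sim y$ if $x-y\in(1-C)\Kt$.

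We claim that $\Kt$ is spanned over $K$ by elements $\xi\ne0$ satisfying a relation
\begin{equation}\label{relation}
\xi=\sum_{i=1}^dc_i\xi^{p^i},\qquad c_i\in K,\quad v(c_i\xi^{p^i})\geq v(\xi).
\end{equation}
Indeed, $\Kt$ is the sum of the spaces $L\pi$, where $L/K$ is finite unramified and $\pi^{q-1}\in K^\times$ for some power $q>1$ of $p$. Let $\bar u\neq0$ be in the residue field of $L$. By separability, a minimal $k$-linear relation among $\bar u,\bar u^q,\bar u^{q^2},\dots$ involves $\bar u$. So $\bar u=\sum_{i\geq1}\bar b_i\bar u^{q^i}$ with $b_i\in\cO$. By Hensel's lemma, $\bar u$ has a lift $u\in L$ with $u=\sum b_iu^{q^i}$. These lifts span $L$, and $\xi=u\pi$ satisfies $\xi=\sum b_i\pi^{1-q^i}\xi^{q^i}$. This proves the claim.

Let $\xi$ satisfy \eqref{relation}, and put $R(x)=\sum_iC^i(c_ix)$ for $x\in K$. Since $R(x)\xi=\sum_iC^i(xc_i\xi^{p^i})$, we have $x\xi\sim R(x)\xi$. Moreover, by \eqref{orth},
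\[
v(x\xi)<0\ \Longrightarrow\ v(R(x))>v(x).
\]
Writing $x=\sum_It^Ix_I^{p^d}$, with $I\in\{0,\dots,p^d-1\}^r$, we see that $(1-R)K$ is the image of an additive polynomial in the $x_I$. Given $y\in K$, choose $y'\in y+(1-R)K$ of largest value. As $R(y')$ lies in the same coset, we have $v(y'\xi)\geq0$. So $y\xi\sim y'\xi\sim0$ by \eqref{integral}.
\end{proof}

\begin{lemma}\label{maximal}
If $K$ is maximal, then it is inseparably defectless and $\rH^{r+1}_p(\Kt)=0$.
\end{lemma}

\begin{proof}
The first assertion was seen in \ref{adapted}. Let $L/K$ be a finite tame extension and $a\in L$. By \eqref{integral}, it is enough to find $z\in L$ such that $\gamma(z)=v(a+Cz-z)$ is non-negative. We use the argument of the ultrametric fixed point theorem \cite{PC}. Suppose that $\gamma(z)<0$ for all $z$, and let $D(z)$ be the ball $\{z';\ v(z'-z)\geq\gamma(z)\}$. By \eqref{orth}, $z'\in D(z)$ implies $D(z')\subset D(z)$, and the inclusion is strict for $z'=a+Cz$. But $L$ is maximal, so Zorn's lemma gives a minimal ball among the $D(z)$, a contradiction.
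\end{proof}

\section{Limits of split norms}

\subsection{}\label{cond-T}
In this section and the next, we assume that
\begin{itemize}
\item[(T)] $K$ is inseparably defectless and $\Kt$ has property (S).
\end{itemize}
The absolute Galois group of $\Kt$ is a pro-$p$ group. So by Lemma \ref{prop-S}, (T) is equivalent to the condition in Theorem \ref{main1}.

Condition (T) passes to every non-trivial coarsening $w$ of $v$. Indeed, $w$ is henselian, a basis orthogonal for $v$ is orthogonal for $w$, and the maximal tame extension for $w$ is a separable algebraic extension of $\Kt$.

We fix an adapted $p$-basis and a maximal immediate extension $M$ of $K$. Let $\Omega$ be the completion of the ordered group $\Gamma_\Q$. It is an ordered $\Q$-vector space in which $\Gamma_\Q$ is dense and every Cauchy net converges. The letter $\eps$ denotes a positive element of $\Omega$.

\subsection{}\label{norms}
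A \emph{norm} on a finite dimensional vector space $V$ over $K$ or $M$ is a map $\nu\colon V\to\Omega\cup\{\infty\}$, infinite only at $0$, such that
\[
\nu(ax)=v(a)+\nu(x),\qquad \nu(x+y)\geq\min(\nu(x),\nu(y)).
\]
It is \emph{split} if it has an orthogonal basis. We will use the following elementary facts.

(a) By Gaussian elimination, every subspace of a split normed space is spanned by part of an orthogonal basis. So the induced and the quotient norms are split, and the quotient map has an isometric linear section.

(b) The distance $d(\nu,\nu')=\max_{x\neq0}|\nu(x)-\nu'(x)|$ between two split norms exists: it is attained on the union of an orthogonal basis for $\nu$ and one for $\nu'$. It does not increase on passing to subspaces or quotients.

(c) A split norm over $K$ extends to $V_M=V\otimes_KM$, by keeping an orthogonal basis orthogonal. This operation commutes with subspaces and quotients and preserves distances. We call the norms so obtained \emph{$K$-split}.

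(d) Every norm over $M$ is split. Indeed, a hyperplane is linearly compact, so it contains a best approximation to any vector, and we conclude by induction.

For a split normed space $(W,\mu)$ over $K$, let $F_*W$ be the group $W$ on which $a\in K$ acts by $a^p$, with the norm $\mu/p$. It is split by \eqref{orth}. Since $t_1,\dots,t_r$ is also an adapted $p$-basis of $M$, we have an isometry
\begin{equation}\label{frob-bc}
(F_*W)_M\xrightarrow{\ \sim\ }F_*(W_M),\qquad x\otimes a\mapsto x\otimes a^p.
\end{equation}

\subsection{}\label{approximable}
Let $V$ be a finite dimensional $K$-vector space. A norm $\nu$ on $V_M$ is \emph{approximable} if for every $\eps$ it is within distance $\eps$ of a $K$-split norm. The subspaces and quotients of $V$ over $K$ then inherit approximable norms. We put
\[
\gr V=\bigoplus_{\gamma\in\Omega}V_M^{\geq\gamma}/V_M^{>\gamma},
\]
where $V_M^{\geq\gamma}=\{x;\ \nu(x)\geq\gamma\}$ and $V_M^{>\gamma}=\{x;\ \nu(x)>\gamma\}$. It is a graded vector space of dimension $\dim V$ over the graded field $\bk$ associated with $M$. As $M/K$ is immediate, $\bk$ is also the graded field of $K$. By \ref{norms}, $\gr$ takes a subspace and the corresponding quotient to a short exact sequence.

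A homogeneous element of $\gr V$ is \emph{rational} if it is represented by a vector of $V$. The norm $\nu$ is $K$-split if and only if the rational elements span $\gr V$; in this case all homogeneous elements are rational.

\subsection{}\label{operators}
An \emph{operator of degree} $\delta\in\Omega$ is a $K$-linear map $\theta\colon M\to M$ such that
\[
\theta(1)=0,\qquad v(\theta x)\geq v(x)+\delta\quad(x\in M).
\]
The degree is part of the data, and degrees add under composition. If $\nu$ is approximable, then $\nu((1\otimes\theta)x)\geq\nu(x)+\delta$ on $V_M$: this is clear for $K$-split norms, and passes to the limit. So $\theta$ induces a $\bk$-linear endomorphism of $\gr V$ of degree $\delta$. This action is compatible with subspaces and quotients over $K$, and it kills the rational elements.

Since $M=K\otimes_{K^p}M^p$, the formula
\begin{equation}\label{thetaF}
\theta^F(x)=\sum_Jt^J\,\theta(\lam_Jx)^p
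\end{equation}
defines an operator of degree $p\delta$, and $(\theta\eta)^F=\theta^F\eta^F$. The bijection \eqref{frob-bc} takes $1\otimes\theta$ to $1\otimes\theta^F$.

\subsection{}\label{def-Q}
For $\gamma\in\Omega$, we put
\[
\cQ_\gamma=\Bigl(\bigcap_{\eps}\,(K+M^{\geq\gamma-\eps})\Bigr)\Big/(K+M^{\geq\gamma}),\qquad \cQ=\bigoplus_{\gamma\in\Omega}\cQ_\gamma.
\]
Multiplication by $K$ makes $\cQ$ a graded $\bk$-vector space. By \eqref{orth}, $\lam_J$ maps $\cQ_\gamma$ to $\cQ_{(\gamma-v(t^J))/p}$.

If $y\in M$ represents an element of $\cQ_\gamma$ and $\theta$ has degree $\delta$, then $v(\theta y)\geq\gamma+\delta$. Let $\langle\theta,y\rangle$ be the class of $\theta y$ in $\bk_{\gamma+\delta}$. It depends only on the class of $y$, because $M^{\geq\gamma}\subset K+M^{>\gamma}$. We get a homogeneous $\bk$-linear form $\langle\theta,\cdot\rangle$ on $\cQ$.

\begin{lemma}\label{hahn-banach}
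Every homogeneous linear form on a finite dimensional graded subspace of $\cQ$ is the restriction of some $\langle\theta,\cdot\rangle$.
\end{lemma}

\begin{proof}
These restrictions are the homogeneous elements of a graded subspace of the dual. So it suffices to find, for $y\neq0$ in $\cQ_\gamma$, an operator with $\langle\theta,y\rangle\neq0$. We have $v(y-c)<\gamma$ for all $c\in K$. Hence the map $\theta(ay+b)=a$ on $Ky+K$ satisfies $v(\theta x)\geq v(x)-\gamma$. We extend it to $M$ with the same bound by Ingleton's argument \cite{In}. To extend $\theta$ from a subspace $U$ to $U+Kx$, one needs a common point of the cosets $\theta(u)+M^{\geq v(x-u)-\gamma}$ for $u\in U$. They meet pairwise and $M$ is maximal, so such a point exists. Zorn's lemma gives an operator of degree $-\gamma$ with $\langle\theta,y\rangle=1$.
\end{proof}

The following lemma is the place where property (S) is used.

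\begin{lemma}\label{no-recurrence}
Let $y_1,\dots,y_n$ be homogeneous elements of $\cQ$. If every $y_i$ lies in the span of the $\lam_J(y_j)$, then all the $y_i$ are zero.
\end{lemma}

\begin{proof}
Let $\gamma_i$ be the degree of $y_i$, and let $y\in M^n$ be a vector of representatives. Put $\|x\|=\min_i(v(x_i)-\gamma_i)$. Since $b\lam_J(x)=C(b^pt^{-J}x)$, the hypothesis gives a matrix $A=(a_{ij})\in M_n(K)$, with $v(a_{ij})\geq p\gamma_i-\gamma_j$, such that
\[
y-C(Ay)=a+u,\qquad a\in K^n,\quad\|u\|\geq0.
\]
By (T), there are a finite tame Galois extension $L/K$ and $c\in L^n$ with $c-C(Ac)=a$. The compositum $ML$ is tame over $M$, so \eqref{orth} gives $\|C(Ax)\|\geq\|x\|/p$ for $x\in(ML)^n$.

For $\sigma\in\Gal(L/K)$, the vector $x=y-\sigma c$ satisfies $x-C(Ax)=u$. If $\|x\|<0$, we would get $\|u\|=\|x\|<0$. So $\|y-\sigma c\|\geq0$. As $L/K$ is tame, there is $\tau\in\cO_L$ of trace $1$. Then
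\[
y-\Tr(\tau c)=\sum_\sigma\sigma(\tau)(y-\sigma c)
\]
has non-negative norm, that is, $y_i\in K+M^{\geq\gamma_i}$ for all $i$.
\end{proof}

\begin{lemma}\label{two-step}
Let $\nu$ be an approximable norm on $V_M$. Let $e_1,\dots,e_s\in V$ be vectors whose classes $\bar e_l$ form a basis of the span of the rational elements of $\gr V$, and let $V_1$ be their span. Let $V_1\subset V_2\subset V$ be a subspace such that $V_2/V_1$ is $K$-split, and let $x\in\gr V_2$ be homogeneous.

\emph{(i)} There are homogeneous $y_1,\dots,y_s\in\cQ$ such that $\theta x=\sum_l\langle\theta,y_l\rangle\,\bar e_l$ for every operator $\theta$.

\emph{(ii)} If $x$ is killed by all operators, then $x\in\gr V_1$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the degree of $x$. The image of $x$ in $\gr(V_2/V_1)$ is rational. So $x$ is represented by a vector $f+\sum y_le_l$ of norm $\geq\gamma$, with $f\in V_2$ and $y_l\in M$. Choose a $K$-split norm within $\eps$ of $\nu$, and apply \ref{norms}(a) and (c) to it. We find $c_l\in K$ with $\nu(f+\sum c_le_l)\geq\gamma-2\eps$. The $e_l$ are orthogonal over $M$, so
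\[
v(y_l-c_l)\geq\gamma-\nu(e_l)-2\eps.
\]
Hence $y_l$ defines an element of $\cQ_{\gamma-\nu(e_l)}$. As $\theta$ kills $K$, we obtain (i).

Under the assumption of (ii), the classes of the $y_l$ vanish by Lemma \ref{hahn-banach}. Then $x$ is the sum of a rational element and of an element of $\gr V_1$. So it lies in $\gr V_1$.
\end{proof}

\section{The canonical norm}

\subsection{}\label{data}
Let $V$ and $W$ be finite dimensional $K$-vector spaces, $B\colon V\to W$ a surjective linear map, $\varphi\colon V\to W$ an additive map with $\varphi(az)=a^p\varphi(z)$, and $\nu_0$ a split norm on $V$. We are interested in the solutions of
\[
\varphi(z)=Bz,\qquad\nu_0(z)\geq0.
\]
For a split norm $\nu$ on $V$, let $\nu_B$ be the quotient norm on $W$, and put
\begin{equation}\label{Psi}
(\Psi\nu)(z)=\min\Bigl(\nu_0(z),\ \frac1p\,\nu_B(\varphi z)\Bigr).
\end{equation}
This is the norm induced by the linear embedding
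\begin{equation}\label{embedding}
V\longrightarrow(V,\nu_0)\oplus F_*(W,\nu_B),\qquad z\mapsto(z,\varphi z),
\end{equation}
so it is split. The same formula defines $\Psi$ for norms on $V_M$, and $\Psi$ commutes with extension of scalars by \eqref{frob-bc}. Over both fields,
\begin{equation}\label{contraction}
d(\Psi\nu,\Psi\nu')\leq d(\nu,\nu')/p.
\end{equation}

\begin{prop}\label{key}
An approximable norm $\nu$ on $V_M$ such that $\Psi\nu=\nu$ is $K$-split.
\end{prop}

\begin{proof}
We first show that, for every operator $\eta$,
\begin{equation}\label{implication}
\eta^F\text{ kills }\gr V\ \Longrightarrow\ \eta\text{ kills }\gr V.
\end{equation}
If $\eta^F$ kills $\gr V$, it kills the quotient $\gr W$, so $\eta$ kills $\gr(F_*W)$. Moreover $\eta$ kills $\gr(V,\nu_0)$, since $\nu_0$ is $K$-split. As $\Psi\nu=\nu$, the map \eqref{embedding} embeds $\gr V$ in the sum of these two spaces. This proves \eqref{implication}.

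Define a filtration $0=V_0\subset V_1\subset\cdots$ as follows: $V_{i+1}/V_i$ is spanned by vectors of $V/V_i$ whose classes form a basis of the span of the rational elements of $\gr(V/V_i)$. Each $V_{i+1}/V_i$ is $K$-split, and is non-zero unless $V_i=V$. Suppose that $\nu$ is not $K$-split. Then $V_m\neq V_{m+1}=V$ for some $m\geq1$.

Every operator maps $\gr V_{i+1}$ into $\gr V_i$. By Lemma \ref{two-step}(ii) applied to $V/V_{i-1}$, where $1\leq i\leq m$, a homogeneous element of $\gr V_{i+1}$ which is not in $\gr V_i$ is sent outside $\gr V_{i-1}$ by some operator. Therefore some product of $m$ operators is non-zero on $\gr V$.

Let $X$ be the span of the spaces $\eta(\gr V)$, where $\eta$ runs over the products of $m-1$ operators; for $m=1$ we take $\eta=\eta^F=\mathrm{id}$. It is a graded subspace of $\gr V_2$, and it is not killed by all operators. Apply Lemma \ref{two-step}(i) to a homogeneous basis of $X$. We obtain homogeneous elements $y_1,\dots,y_n\in\cQ$, not all zero, such that
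\[
\theta X=0\ \Longleftrightarrow\ \langle\theta,y_i\rangle=0\ \text{ for all }i.
\]

Now let $\theta$ be an operator with $\langle\theta,\lam_Jy_i\rangle=0$ for all $i$ and $J$. By \eqref{thetaF}, we have $\langle\theta^F,y_i\rangle=0$ for all $i$, so $\theta^FX=0$. If $\eta$ is a product of $m-1$ operators, so is $\eta^F$, and hence $(\theta\eta)^F=\theta^F\eta^F$ kills $\gr V$. By \eqref{implication}, $\theta\eta$ kills $\gr V$. Thus $\theta X=0$, and $\langle\theta,y_i\rangle=0$ for all $i$.

By Lemma \ref{hahn-banach}, it follows that every $y_i$ lies in the span of the $\lam_Jy_j$. This contradicts Lemma \ref{no-recurrence}.
\end{proof}

\begin{thm}\label{canonical}
There is a unique split norm $\nu$ on $V$ such that $\Psi\nu=\nu$. If the finite values of $\nu_0$ lie in $\Gamma_\Q$, so do those of $\nu$.
\end{thm}

\begin{proof}
Uniqueness follows from \eqref{contraction}. For the last assertion, let $S\subset\Omega/\Gamma_\Q$ be the finite set of classes of the finite values of $\nu$. By \eqref{Psi}, if $s\in S$ is non-zero, then $ps\in S$. Since $\Omega/\Gamma_\Q$ is torsion free, $S$ has no non-zero element.

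To prove existence, let $D$ be the set of $\eps>0$ for which there is a split norm $\nu_\eps$ on $V$ with $d(\nu_\eps,\Psi\nu_\eps)\leq\eps$. It is a non-empty final segment of $\Omega_{>0}$, and it is stable under division by $p$.

Assume first that $D=\Omega_{>0}$. By \eqref{contraction}, we have $d(\nu_\eps,\nu_{\eps'})\leq2(\eps+\eps')$. So the extensions of the $\nu_\eps$ to $V_M$ converge uniformly to an approximable norm fixed by $\Psi$. It is $K$-split by Proposition \ref{key}, which proves the theorem in this case.

We now show that this case always occurs. Otherwise $N=\{\gamma\in\Omega;\ |\gamma|\notin D\}$ is a non-zero proper convex subgroup. Let $v'$ be the coarsening of $v$ with value group $\Gamma'=\Gamma/(\Gamma\cap N)$. By density we have $\Omega/N=\Gamma'_\Q$, and $(K,v')$ satisfies (T) by \ref{cond-T}. Reduction modulo $N$ takes split norms for $v$ to split norms for $v'$, and commutes with $\Psi$. Every positive element of $\Gamma'_\Q$ lifts to an element of $D$. So the case already treated applies to $v'$. It gives a split fixed norm $\nu'$ for $v'$, with values in $\Gamma'_\Q$.

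Lifting the values of $\nu'$ on an orthogonal basis, we get a split norm $\nu$ for $v$ such that $\nu$ and $\Psi\nu$ have the same reduction. By \ref{norms}(b), $d(\nu,\Psi\nu)\in N$. Then $D$ meets $N$, a contradiction.
\end{proof}

\subsection{}\label{reduction}
We call $\nu$ the \emph{canonical norm}. By \eqref{Psi},
\begin{equation}\label{bounds}
\nu_0(z)\geq\nu(z),\qquad\nu_B(\varphi z)\geq p\,\nu(z),\qquad\nu_B(Bz)\geq\nu(z).
\end{equation}
So $\varphi$ and $B$ induce maps $\bar\varphi$ and $\bar B$ between the $k$-vector spaces
\[
\overline V=V^{\geq0}/V^{>0},\qquad\overline W=W^{\geq0}/W^{>0},
\]
formed with $\nu$ and $\nu_B$.

\begin{lemma}\label{lifting}
Let $\nu$ be the canonical norm and $z\in V$.

\emph{(i)} If $\varphi z=Bz$, then $\nu(z)\geq\min(0,\nu_0(z))$.

\emph{(ii)} If $\nu_B(\varphi z-Bz)>0$, there is $z'\in V$ with $\varphi z'=Bz'$ and $\nu(z'-z)>0$.
\end{lemma}

\begin{proof}
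(i) We have $\nu(z)\geq\min(\nu_0(z),\nu(z)/p)$. If $\nu(z)<0$, then $\nu(z)<\nu(z)/p$, and so $\nu(z)\geq\nu_0(z)$.

(ii) Let $s$ be an isometric section of $B$. Put $\psi=\varphi\circ s$, $b=\varphi z-Bz$ and $\gamma=\nu_B(b)$; we may assume $b\neq0$. It suffices to solve
\[
u=b+\psi(u),\qquad\nu_B(u)>0,
\]
and to take $z'=z+su$. Extend the scalars and the norm $\nu_B$ to an algebraic closure of $K$. The inequality $\nu_B(\psi u)\geq p\,\nu_B(u)$ still holds, so there is at most one solution. The value group is now dense in $\Omega$, and we can choose an orthogonal basis $(f_i)$ with $2\gamma/3<\nu_B(f_i)<\gamma$. In this basis, $b$ and the $\psi(f_i)$ have coordinates in the maximal ideal, and the Jacobian matrix of the equation is the identity. Hensel's lemma gives a solution. It is separable over $K$ because the equation is \'etale, and it is Galois invariant by uniqueness, $K$ being henselian. So it lies in $W$.
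\end{proof}

\section{Reductions for additive systems}

In this section we only assume that $K$ is inseparably defectless, and we fix an adapted $p$-basis. If $P\colon K^n\to K^m$ is given by additive polynomials, its \emph{principal part} is $P_0=\sum c_ix_i^{q_i}$, where $x_i$ runs over the variables which occur in $P$, and $c_ix_i^{q_i}$, with $c_i\in K^m$, is the term of highest degree in $x_i$. The change of variables below is due to Tits (\cite{CGP}, Appendix B); a similar normal form is used in \cite{DK}.

\begin{lemma}\label{bounded}
After composing $P$ with an additive polynomial automorphism of $K^n$, the following holds. For every $\gamma\in\Gamma$ there is $\delta\in\Gamma$ such that, in any valued extension $K'$ of $K$ in which the $t^J$ are orthogonal over $K'^p$, the inequality $v(P(x))\geq\gamma$ implies $v(x_i)\geq\delta$ for all the variables $x_i$ occurring in $P$.
\end{lemma}

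\begin{proof}
Suppose that $P_0$ has a non-trivial zero $\xi$ over $K$, in the variables which occur. Choose $j$ with $\xi_j\neq0$ and $q_j$ maximal. The substitution
\begin{equation}\label{tits}
x_j\mapsto\xi_jx_j,\qquad x_i\mapsto x_i+\xi_ix_j^{q_j/q_i}\quad(i\neq j,\ \xi_i\neq0)
\end{equation}
lowers the degree in $x_j$ and does not change the other degrees. So we may assume that $P_0$ has no non-trivial zero.

Put $\mu=\min_iq_iv(x_i)$. We claim that $v(P_0(x))\leq\mu+c$ over $K'$, for a constant $c\in\Gamma$ depending only on $P_0$. We use induction on $\sum q_i$. If all $q_i>1$, write $P_0=\sum_Jt^JP_J^p$ coordinatewise, with $P_J=\sum_i\lam_J(c_i)x_i^{q_i/p}$. The family $(P_J)$ has no non-trivial common zero, and $v(P_0(x))=\min_J(v(t^J)+p\,v(P_J(x)))$; so the claim follows by induction. If $q_1=1$, say, the image of $P_0$ in $K^m/Kc_1$ has no non-trivial zero in the remaining variables. The induction hypothesis bounds these variables in terms of $P_0(x)$, and then $c_1x_1$ is bounded as well. This proves the claim.

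If $\mu<0$, the terms of $P-P_0$ have value at least $\mu/p-c'$, for a constant $c'$. So when $\mu$ is below a fixed bound, we have $v(P(x))=v(P_0(x))\leq\mu+c$. The lemma follows.
\end{proof}

\subsection{}
We recall Moret-Bailly's extension of Greenberg's theorem (\cite{MB}, \S1.2): \emph{let $R$ be a henselian valuation ring, with fraction field $E\neq R$, such that the completion of $E$ is separable over $E$. Then an $R$-scheme of finite presentation which has a point modulo every non-zero ideal of $R$ has an $R$-point.} It applies to $\cO$, because the $t^J$ remain orthogonal in the completion of $K$.

\begin{cor}\label{closed}
An additive system \eqref{system} has a solution in $K$, provided that it has one whenever the infinite $\gamma_l$ are replaced by arbitrary elements of $\Gamma$. In particular, $P(K^n)$ is closed in $K^m$.
\end{cor}

\begin{proof}
By Lemma \ref{bounded}, we may assume that all sufficiently good approximate solutions lie in $b\cO^n$, for some $b\in K^\times$. Choose $g_l\in K$ with $v(g_l)=\gamma_l$. We apply the theorem to the equations $P_l(bX)-a_l=g_lY_l$ in $X$ and $Y$, after clearing denominators.
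\end{proof}

\subsection{}\label{linearization}
Consider a system \eqref{system} with $P_l=\sum_{i}\sum_{j=0}^dc_{lij}X_i^{p^j}$ and with all $\gamma_l$ finite, together with bounds $v(x_i)\geq\delta$. We allow $\gamma_l\in\Omega$. We attach to it data as in \ref{data}. The space $V$ has coordinates $z=(z_0,(x_{ij}),(u_l))$, where $0\leq j\leq d$, and
\begin{align*}
\varphi(z)&=\bigl(z_0^p,\ (x_{ij}^p)_{j<d},\ 0\bigr),\\
Bz&=\Bigl(z_0,\ (x_{i,j+1})_{j<d},\ \bigl(u_l+a_lz_0-\textstyle\sum_{i,j}c_{lij}x_{ij}\bigr)_l\Bigr),\\
\nu_0(z)&=\min_{i,j,l}\bigl(v(z_0),\ v(x_{ij})-p^j\delta,\ v(u_l)-\gamma_l\bigr).
\end{align*}
The map $B$ is surjective. If $\varphi z=Bz$, then $z_0\in\F_p$. The solutions with $z_0=1$ are the vectors
\[
z(x)=\bigl(1,\ (x_i^{p^j}),\ (P_l(x)-a_l)\bigr),
\]
and $x$ solves the bounded system if and only if $\nu_0(z(x))\geq0$.

\begin{lemma}\label{rounding}
Let $(V,\nu)$ and $(U,\mu)$ be split normed spaces over $K$, let $(e_i)$ be an orthogonal basis of $V$, and put $\rho_i=\nu(e_i)$. Let $Q\colon V\to U$ be a sum of monomials $cx_i^q$, where $q$ is a power of $p$, $c\in U$ and $\mu(c)\geq q\rho_i$. Let $b\in U$ with $\mu(b)\geq0$. Assume that for every $\eps$ there is $z\in V$ with
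\[
\nu(z)\geq-\eps,\qquad\mu(Q(z)-b)>0.
\]
Then there is $z\in V$ with $\nu(z)\geq0$ and $\mu(Q(z)-b)>0$.
\end{lemma}

\begin{proof}
A monomial with $\mu(c)>q\rho_i$ takes values of positive norm on $V^{\geq-\eps}$ when $\eps$ is small. Deleting it changes neither the hypothesis nor the conclusion. So we may assume that $\mu(c)=q\rho_i$ for all the monomials of $Q$. Let $\sum c_ix_i^{q_i}$ be the principal part. We use induction on $\sum q_i$.

Suppose that, for some $\xi$ over $K$,
\begin{equation}\label{cancel}
\mu\Bigl(\sum c_i\xi_i^{q_i}\Bigr)>\beta:=\min_i\mu(c_i\xi_i^{q_i}).
\end{equation}
Replace by $0$ the $\xi_i$ which do not give the minimum. Then $q_i(v(\xi_i)+\rho_i)=\beta$ whenever $\xi_i\neq0$. Make the substitution \eqref{tits}, and replace $\rho_j$ by $\beta/q_j$. The substitution and its inverse preserve $V^{\geq0}$, and map $V^{\geq-\eps}$ into $V^{\geq-q_j\eps}$. The new monomials satisfy the required inequalities, and by \eqref{cancel} the inequality is strict for the monomial in $x_j^{q_j}$. We delete this monomial and apply the induction hypothesis.

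Suppose now that \eqref{cancel} never occurs. Take $z=\sum x_ie_i$ with $\mu(Q(z)-b)>0$, and let $\beta=\min q_i(v(x_i)+\rho_i)$, taken over the variables which occur. If $\beta<0$, the principal part has norm $\beta$, whereas $b$ and the other monomials have norm at least $\beta/p>\beta$. This is impossible. So $\beta\geq0$, and it remains to replace by $0$ the variables which do not occur.
\end{proof}

\section{Proof of Theorem \ref{main1}}

\subsection{}
The condition is necessary by Proposition \ref{necessary}. Assume (T), and suppose that (OA) fails for an additive polynomial $P$ and an element $a$. Then $a\notin P(K^n)$, and
\[
\Sigma=\{\gamma\in\Gamma;\ \gamma\leq v(P(x)-a)\text{ for some }x\in K^n\}
\]
is a non-empty initial segment without a largest element. By Corollary \ref{closed}, $\Sigma\neq\Gamma$. Fix $\gamma_0\in\Sigma$. By Lemma \ref{bounded}, after changing variables and dropping those which do not occur, there is $\delta\in\Gamma$ such that $v(P(x)-a)\geq\gamma_0$ implies $v(x)\geq\delta$.

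The stabilizer $H=\{h\in\Gamma;\ \Sigma+h=\Sigma\}$ is a proper convex subgroup. Let $w$ be the coarsening of $v$ with value group $\Delta=\Gamma/H$, and let $\overline\Sigma\subset\Delta$ be the image of $\Sigma$. By construction,
\begin{equation}\label{tight}
\text{for every }\eps\in\Delta_{>0},\text{ there is }\beta\in\overline\Sigma\text{ with }\beta+\eps\notin\overline\Sigma.
\end{equation}

We define an element $\alpha$ of the completion of $\Delta_\Q$ as follows. If $\overline\Sigma$ has a largest element, we call it $\alpha$. If it has none, then $\Delta$ has no least positive element by \eqref{tight}, so $\Delta_{>0}$ is coinitial in $(\Delta_\Q)_{>0}$. Hence $\overline\Sigma$ is an increasing Cauchy net, and we let $\alpha$ be its limit.

By \ref{cond-T}, the results of section 4 apply to $(K,w)$. Consider the data of \ref{linearization} attached to the system
\[
w(P(x)-a)\geq\alpha,\qquad w(x_i)\geq\delta\bmod H.
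\]
Let $\nu$ be their canonical norm, and denote by $u$ the last coordinate of $V$. By \eqref{bounds}, we have
\begin{equation}\label{forms}
w(z_0)\geq\nu(z),\qquad w(u)-\alpha\geq\nu(z).
\end{equation}

\subsection{}
Assume first that $\overline\Sigma$ has no largest element, so that all its elements are smaller than $\alpha$. For every $\eps$ there is $x$ with $\nu_0(z(x))\geq-\eps$, and then $\nu(z(x))\geq-\eps$ by Lemma \ref{lifting}(i). By \eqref{bounds} and \eqref{forms}, Lemma \ref{rounding} applies to
\[
Q\colon V\to W\oplus K,\qquad Q(z)=(\varphi z-Bz,\ z_0),\qquad b=(0,1).
\]
We obtain $z$ with $\nu(z)\geq0$, $\nu_B(\varphi z-Bz)>0$ and $w(z_0-1)>0$. By Lemma \ref{lifting}(ii), we may assume that $\varphi z=Bz$. Then $z_0=1$, so $z=z(x)$ for some $x\in K^n$, and $w(P(x)-a)\geq\alpha$ by \eqref{forms}. This contradicts the definition of $\Sigma$.

\subsection{}
Assume now that $\alpha$ is the largest element of $\overline\Sigma$. Then $H\neq0$, since $\Sigma$ has no largest element. The residue field $k_w$ of $w$ carries a henselian valuation $\bar v$ with value group $H$. It is inseparably defectless, because
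\[
p^r\geq(\Delta:p\Delta)\,[k_w:k_w^p]\geq(\Delta:p\Delta)(H:pH)\,[k:k^p]=p^r.
\]
Choose $\pi\in K$ with $w(\pi)=\alpha$ and $v(\pi)\geq\gamma_0$. By \ref{reduction} and \eqref{forms}, we have an additive polynomial map over $k_w$
\[
\overline Q\colon\overline V\to\overline W\oplus k_w\oplus k_w,\qquad\bar z\mapsto\bigl(\bar\varphi\bar z-\bar B\bar z,\ \bar z_0,\ \overline{u/\pi}\bigr).
\]
For every $h\geq0$ in $H$, there is $x$ with $v(P(x)-a)\geq v(\pi)+h$. By Lemma \ref{lifting}(i), $\nu(z(x))\geq0$. The image under $\overline Q$ of the class of $z(x)$ is $(0,1,c)$, with $\bar v(c)\geq h$.

So $(0,1,0)$ lies in the closure of the image of $\overline Q$. By Corollary \ref{closed} for $(k_w,\bar v)$, it lies in the image. Lifting a preimage by Lemma \ref{lifting}(ii), we get $x\in K^n$ with $w(P(x)-a)>\alpha$. This is again a contradiction, and Theorem \ref{main1} is proved. \qed

\section{Proof of Theorem \ref{main2} and of the corollaries}

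\subsection{\textit{Proof of Theorem \ref{main2}}}
Assume (i), so that (T) holds, and let $K'$ be as in (ii). The map $\Gamma/p\Gamma\to\Gamma'/p\Gamma'$ is injective and $k'/k$ is separable. Hence the $t^J$ are orthogonal over $K'^p$.

Consider a system \eqref{system} with a solution $x$ in $K'$. By Corollary \ref{closed}, we may assume that all $\gamma_l$ are finite. By Lemma \ref{bounded}, we may assume that $v(x)\geq\delta$ for some $\delta\in\Gamma$. Let $\nu$ be the canonical norm of the data \ref{linearization}. By Theorem \ref{canonical}, its finite values lie in $\Gamma_\Q$. So $\nu$, $\nu_0$ and $\nu_B$ extend to split norms over $K'$, with values in $\Gamma'_\Q$.

The embedding \eqref{embedding} remains isometric over $K'$. By the orthogonality of the $t^J$, the map $(F_*W)\otimes_KK'\to F_*(W\otimes_KK')$ is also an isometric embedding. Thus the identity
\[
\nu(z)=\min\bigl(\nu_0(z),\ \nu_B(\varphi z)/p\bigr)
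\]
holds on $V\otimes_KK'$. The proof of Lemma \ref{lifting}(i) then shows that $\nu(z(x))\geq0$.

Since $\Gamma'/\Gamma$ is torsion free, we have $\Gamma'\cap\Gamma_\Q=\Gamma$. Using orthogonal bases, we see that the spaces of \ref{reduction} formed over $K'$ are $\overline V\otimes_kk'$ and $\overline W\otimes_kk'$. So the equations
\[
\bar\varphi\bar z=\bar B\bar z,\qquad\bar z_0=1
\]
have a solution over $k'$, and hence over $k$. By Lemma \ref{lifting}(ii), the latter lifts to $z\in V$ with $\varphi z=Bz$, $z_0=1$ and $\nu_0(z)\geq\nu(z)\geq0$. This gives a solution of the system in $K$.

Conversely, assume (ii), and let $M$ be a maximal immediate extension of $K$. By \ref{adapted}, $[M:M^p]$ is finite. So $M$ satisfies (OA), by Lemma \ref{maximal} and Theorem \ref{main1}. Given $P$ and $a$ over $K$, let $\gamma\in\Gamma\cup\{\infty\}$ be the maximum of $v(P(x)-a)$ over $M^n$. By (ii), it is attained on $K^n$. \qed

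\subsection{\textit{Proof of Corollary \ref{cor-ext}}}
We begin with (ii). Let $d=\trdeg(F/K)$ and let $F^h$ be the henselization of $F$, so that $[F^h:(F^h)^p]=p^{r+d}$. The maximal tame extension of $F^h$ is separable algebraic over the compositum $F\Kt$. It has property (S) by Lemma \ref{permanence}. So by Theorem \ref{main1}, $F^h$ satisfies (OA) if and only if
\[
(\Gamma_F:p\Gamma_F)\,[k_F:k_F^p]=p^{r+d}.
\]
Let $d'\leq d$ be the right hand side of the equality in (ii). Each of the two factors above is unchanged by a finite extension of the group or of the field, is multiplied by $p$ on adjoining an independent generator, and cannot increase in a directed union. So their product is at most $p^{r+d'}$, with equality if $\Gamma_F/\Gamma$ and $k_F/k$ are finitely generated. They are finitely generated when $d'=d$, by Abhyankar's theorem. This proves (ii).

The case $d=0$ shows that every finite extension $L$ of $K$ satisfies (OA). After a tame base change, which does not alter the defect, a finite normal extension becomes a tower of Artin--Schreier extensions and purely inseparable extensions of degree $p$. So it remains to see that such an extension of $L$ is never immediate. In the inseparable case, this holds because $L$ is inseparably defectless. For $z^p-z=a$, choose $a$ of largest value in its class modulo $\{c^p-c;\ c\in L\}$. If $v(a)\geq0$, the extension is unramified. If $v(a)<0$ and the extension were immediate, there would be $c\in L$ with $v(z-c)>v(z)$. Then $a-(c^p-c)=(z-c)^p-(z-c)$ would have larger value than $a$, a contradiction. \qed

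\subsection{\textit{Proof of Corollary \ref{cor-local}}}
(i) Every finite extension $L$ of $K$ is inseparably defectless. Let $t_L$ be an element whose value is not divisible by $p$. It is not a norm from the unramified extension of degree $p$. So it defines a non-zero class in $\Br(L)[p]$ which is split by an unramified extension. If all the groups $\Br(L)[p]$ have order $p$, it follows that $\Br(\Kt)[p]=0$, and Theorem \ref{main1} gives (OA).

Conversely, if $K$ satisfies (OA), so does $L$. The group $(1-C)L$ is the image of an additive polynomial. By \eqref{orth}, an element of largest value in a coset of $(1-C)L$ is integral. Hence $\Br(L)[p]=L/(1-C)L$ is a quotient of $\cO_L/\{x^p-x;\ x\in\cO_L\}$, which has order $p$ by Hensel's lemma.

(ii) If $K\subset K'$ are models of $T_q$, then $k=k'$, and $\Gamma'/\Gamma$ is torsion free because the two $\Z$-groups have the same least positive element. By Theorem \ref{main2}, the formula expressing solvability descends from $K'$ to $K$, for all values of the coefficients in $K$. By the \L o\'s--Tarski theorem, it is equivalent modulo $T_q$ to a universal formula. \qed

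\end{document}
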